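\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{bbm,mathtools}

\newcommand{\op}[1]{\prescript{o}{}{#1}}
\newcommand{\pp}[1]{\prescript{p}{}{#1}}
\newcommand{\one}{\mathbbm 1}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\rationals}{\mathbb{Q}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\esssup}{ess\,sup}

\def\D{{\cal D}}
\def\F{{\cal F}}
\def\M{{\cal M}}
\def\P{{\cal P}}
\def\T{{\cal T}}
\def\U{{\cal U}}
\def\Y{{\cal Y}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of the duality theorem for cadlag processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Pennanen and Perkki\"o that characterizes the Fr\'echet spaces of adapted cadlag processes whose duals consist of optional and predictable random measures. We bound a given functional by an integral along a random time change and then apply the Hahn--Banach theorem. This produces the representing measures and the sharp bound on their variation in one step. The representation theorem of Dellacherie and Meyer, measurable selection and the closed range theorem are not needed. The dual of the cadlag processes of class $(D)$ is obtained as an application.
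\end{abstract}

\section{Introduction}

A linear functional on a space of cadlag processes may act on a process as well as on its left limits, so it takes two random measures to represent it. Such representations go back to Meyer \cite{mey76}. They are the basis of the treatment of supermartingale decompositions in Dellacherie and Meyer \cite[Chapter~VII]{dm82}, and they have been extended to Meyer $\sigma$-fields \cite{len80} and to ladlag processes \cite{bc09}. Pennanen and Perkki\"o \cite{pp} start from a Fr\'echet lattice $\Y$ of random variables and the space $\Y(D)$ of raw cadlag processes with supremum in $\Y$. Their main result \cite[Theorem~9]{pp} concerns a Fr\'echet space $\D$ of adapted cadlag processes containing the optional projections of $\Y(D)$. It says that the dual of $\D$ is the corresponding space of optional and predictable random measures exactly when the projection is a continuous surjection onto $\D$. It extends results of Bismut \cite{bis78} and leads to the dual of the processes of class $(D)$, which is applied to optimal stopping in \cite{ppos}.

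The proof in \cite{pp}, the only one we know of, rests on several substantial results. The measures come from the representation theorem in \cite[Section~VII.1]{dm82}, where a Daniell integral is constructed on a doubled time axis and then split into two parts. Their variation is estimated by combining the dual of the space of cadlag functions \cite{pes95} with a measurable selection in the Skorokhod space. The dual of $\Y$ is taken from \cite{pp20}, and surjectivity is deduced from the closed range theorem.

This note proves the full theorem without any of these. The main point is that a continuous linear functional $J$ on $\Y(D)$ satisfies
\[
|J(y)|\le E\int_0^\eta |y_{\tau_s}|\vee|y_{\tau_s-}|\,ds
\]
for bounded $y$, with an explicit random variable $\eta$ and explicit random times $\tau_s$. Deterministic grids cannot approximate uniformly a process that jumps at random times, but they do give upper sums, and these suffice for the inequality. Its right side is an $L^1$-norm, so the Hahn--Banach theorem turns it into a representation by two measures whose total variations add up to at most $\eta$. This settles existence and the dual norm together. Surjectivity then comes from the fact that a metrizable locally convex topology is determined by its dual. Beyond textbook measure theory and functional analysis, we use only basic properties of the projections that appear in the statement of the theorem.

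The individual tools are classical. Viewing a process as the pair $(y,y_-)$ and passing to a positive functional are ideas from \cite{mey76,dm82}. The modulus of a functional is due to Riesz and Kantorovich, the construction of an increasing process from Radon--Nikodym derivatives to Dol\'eans, the time change to Lebesgue, and the fact about metrizable topologies to Mackey. Domination by an integral followed by an extension is the pattern of Pietsch's factorization theorem \cite{pie67}. The routine Lemmas~\ref{lem:frechet} and~\ref{lem:perp} and the use of the quotient space follow \cite{pp}. Our contribution is the proof of Lemma~\ref{lem:exist} and the shorter route from there to the theorem.

Section~\ref{sec:rv} fixes the spaces of random variables, and Section~\ref{sec:raw} represents the functionals on raw processes. Section~\ref{sec:adapted} completes the proof of the main theorem. Section~\ref{sec:classD} applies it to processes of class $(D)$ and their generalizations.

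\section{Spaces of random variables}\label{sec:rv}

This section recalls the setting of \cite{pp}. Let $(\Omega,\F,P)$ be a complete probability space, and let $\P$ be a countable family of sublinear symmetric functions $p:L^1\to[0,\infty]$ with the following properties:
\begin{enumerate}
\item $p$ is lower semicontinuous on $L^1$;
\item $c^{-1}\|\cdot\|_{L^1}\le p\le c\|\cdot\|_{L^\infty}$ for some $c>0$ depending on $p$;
\item $|\xi|\le|\xi'|$ implies $p(\xi)\le p(\xi')$;
\item $p(\xi^\nu)\to0$ if $\xi^\nu\in L^\infty$ decrease to zero almost surely.
\end{enumerate}
The family $\P$ topologizes $\tilde\Y:=\bigcap_{p\in\P}\dom p$, and $\Y$ denotes the closure of $L^\infty$ in $\tilde\Y$. For $\eta\in L^1$, put
\[
p^\circ(\eta):=\sup\{E[\xi\eta]\mid \xi\in L^\infty,\ p(\xi)\le1\},\qquad \U:=\bigcup_{p\in\P}\dom p^\circ.
\]
We take $\P$ to be directed, meaning that any two of its members are dominated by a multiple of a third. This is tacit in \cite{pp}, since otherwise $\U$ need not be a linear space. It can always be arranged by adding finite maxima to $\P$, which changes neither $\Y$ nor its topology.

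Two simple observations will be used. First, by property 3, $p^\circ(\eta)$ is the supremum of $E[\xi|\eta|]$ over $\xi\in L^\infty_+$ with $p(\xi)\le1$. Hence $p^\circ$ is monotone in $|\eta|$, and truncating $|\xi|$ gives
\begin{equation}\label{eq:holder}
E|\xi\eta|\le p(\xi)p^\circ(\eta)\qquad\text{for }\xi\in\dom p,\ \eta\in\dom p^\circ.
\end{equation}
Second, if $k$ is a positive linear functional on $L^\infty$ with $k\le Cp$ on $L^\infty_+$, then $B\mapsto k(\one_B)$ is countably additive by property 4. The Radon--Nikodym theorem thus gives an $\eta\in L^1_+$ with
\begin{equation}\label{eq:rn}
k(\xi)=E[\xi\eta]\quad\text{for all }\xi\in L^\infty,\qquad p^\circ(\eta)\le C.
\end{equation}

\section{Functionals on raw processes}\label{sec:raw}

This section represents functionals on processes that need not be adapted. Time runs over the compact interval $[0,T]$, where $0<T\le\infty$. Everything below is invariant under increasing homeomorphisms of the time axis, so in the proofs we take $T=1$.

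Indistinguishable processes are identified. For a cadlag process $y$, we write $\|y\|:=\sup_t|y_t|$ and $y_{0-}:=y_0$. The spaces $L^1(D)$, $L^\infty(D)$ and $\Y(D)$ consist of the cadlag processes with $\|y\|$ in $L^1$, $L^\infty$ and $\Y$, respectively. The last one carries the seminorms $y\mapsto p(\|y\|)$, $p\in\P$.

\begin{lemma}\label{lem:frechet}
$\Y(D)$ is a Fr\'echet space in which $L^\infty(D)$ is dense.
\end{lemma}

\begin{proof}
Consider the larger space $\tilde\Y(D)$ defined by $\|y\|\in\tilde\Y$. By property 2, a Cauchy sequence $(y^\nu)$ in it has a limit $y$ in the Banach space $L^1(D)$. By property 1, $p(\|y^\nu-y\|)\le\liminf_\mu p(\|y^\nu-y^\mu\|)$, which tends to zero. So $\tilde\Y(D)$ is Fr\'echet, and it suffices to see that $\Y(D)$ is the closure of $L^\infty(D)$ in it. If bounded $y^\nu$ converge to $y$, then $\|y^\nu\|\to\|y\|$ in $\tilde\Y$, so $y\in\Y(D)$. Conversely, if bounded $\xi^\nu$ converge to $\|y\|$ in $\tilde\Y$, then the truncations $y^\nu$ of $y$ at $\pm|\xi^\nu|$ converge to $y$, because $\|y-y^\nu\|\le\big|\|y\|-\xi^\nu\big|$.
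\end{proof}

Let $M$ be the space of finite signed Borel measures on $[0,T]$, with the total variation norm $\|\cdot\|$. For $v\in M$, let $v^d$ be the restriction of $v$ to its atoms in $(0,T]$, and let $\tilde M:=\{v\in M\mid v=v^d\}$. An atom at the origin is excluded because there is no separate left limit there. We write $L^1(M)$ for the random measures with $E\|v\|<\infty$. If $v\in L^1(M)$, then $v^d\in L^1(M)$, since $(\omega,t)\mapsto v(\{t\})$ is jointly measurable. For any pair $w=(u,\tilde u)$ in $L^1(M)$, put
\[
\|w\|:=\|u\|+\|\tilde u\|,\qquad \langle y,w\rangle:=E\left[\int y\,du+\int y_-\,d\tilde u\right].
\]
Finally, $\U(M\times\tilde M)$ is the set of pairs with $\tilde u\in\tilde M$ almost surely and $\|w\|\in\U$.

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:exist}
Let $J$ be a linear functional on $L^\infty(D)$ with $|J(y)|\le Cp(\|y\|)$ for some $p\in\P$ and $C\ge0$. Then $J=\langle\cdot,w\rangle$ for a $w\in\U(M\times\tilde M)$ with $p^\circ(\|w\|)\le C$.
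\end{lemma}

\begin{proof}
For nonnegative $x\in L^\infty(D)$, let
\[
K(x):=\sup\{J(y)\mid y\in L^\infty(D),\ |y|\le x\},
\]
so that $0\le K(x)\le Cp(\|x\|)$. The function $K$ is positively homogeneous. It is also additive, since truncation at $\pm x^1$ splits any $y$ with $|y|\le x^1+x^2$ into $y^1+y^2$ with $|y^i|\le x^i$. Hence $K$ extends to a positive linear functional on $L^\infty(D)$. By \eqref{eq:rn}, for each rational $t\ge0$ there is an $A_t\in L^1_+$ with $p^\circ(A_t)\le C$ and
\[
K(\xi\one_{[0,t)})=E[\xi A_t]\qquad\text{for all }\xi\in L^\infty.
\]
Here and below, indicators are restricted to $[0,1]$. After discarding a null set, $A_0=0$, $A$ is nondecreasing on $\rationals_+$, and $A_t$ has the same value $\eta$ for all $t>1$. On the set $S:=\{(\omega,s)\mid 0\le s<\eta(\omega)\}$, define the measurable function
\[
\tau_s:=\inf\{t\in\rationals_+\mid A_t>s\}\in[0,1].
\]

Fix $y\in L^\infty(D)$ and $n\ge1$. For $k=0,\dots,n$, let $I_k:=[\frac kn,\frac{k+1}n)\cap[0,1]$ and $\xi_k:=\sup_{t\in I_k}|y_t|$. Since $|y|\le\sum_k\xi_k\one_{I_k}$,
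\[
|J(y)|\le\sum_{k=0}^nK(\xi_k\one_{I_k})=E\sum_{k=0}^n\xi_k\big(A_{(k+1)/n}-A_{k/n}\big)=E\int_0^\eta Y^n_s\,ds,
\]
where $Y^n_s:=\xi_k$ for $A_{k/n}\le s<A_{(k+1)/n}$. For such $s$ we have $\frac kn\le\tau_s\le\frac{k+1}n$, so $Y^n_s$ is at most the supremum of $|y_t|$ over $|t-\tau_s|\le1/n$. This supremum tends to $|y_{\tau_s}|\vee|y_{\tau_s-}|$ as $n\to\infty$. Since $y$ is bounded and $E\eta<\infty$, Fatou's lemma yields
\begin{equation}\label{eq:dom}
|J(y)|\le E\int_0^\eta|y_{\tau_s}|\vee|y_{\tau_s-}|\,ds.
\end{equation}

The right side of \eqref{eq:dom} is the norm of $(y_\tau,y_{\tau-})$ in $L^1(S,P\otimes ds;\reals^2)$, when $\reals^2$ is given the maximum norm. So $J$ defines a functional of norm at most one on the subspace of such pairs. By the Hahn--Banach theorem and the duality of $L^1$ and $L^\infty$, there are measurable $f,g$ on $S$ with $|f|+|g|\le1$ and
\[
J(y)=E\int_0^\eta(f_sy_{\tau_s}+g_sy_{\tau_s-})\,ds=\langle y,(v,\tilde v)\rangle\qquad\text{for all }y\in L^\infty(D).
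\]
Here $v$ and $\tilde v$ are the images of $f_s\,ds$ and $g_s\,ds$ under $s\mapsto\tau_s$, so $\|v\|+\|\tilde v\|\le\eta$. Each path satisfies $y=y_-$ outside a countable subset of $(0,1]$, and $\tilde v-\tilde v^d$ has no atoms there. Thus $w:=(v+\tilde v-\tilde v^d,\tilde v^d)$ also represents $J$. As $\|w\|\le\eta$, we get $p^\circ(\|w\|)\le p^\circ(\eta)\le C$.
\end{proof}

Uniqueness is obtained from two choices of test processes.

\begin{lemma}\label{lem:unique}
If $v,\tilde v\in L^1(M)$ and $\langle y,(v,\tilde v)\rangle=0$ for all $y\in L^\infty(D)$, then $v+\tilde v=0$ and $\tilde v^d=0$.
\end{lemma}

\begin{proof}
Taking $y=\xi h$, with $\xi\in L^\infty$ and $h$ in a countable dense subset of $C[0,1]$, gives $v+\tilde v=0$. The assumption now reads $E\sum_{t>0}(y_t-y_{t-})\tilde v(\{t\})=0$. For $y_t:=\tilde v([0,t])/(1+\|\tilde v\|)$, the sum equals $\sum_{t>0}\tilde v(\{t\})^2/(1+\|\tilde v\|)$, so $\tilde v^d=0$.
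\end{proof}

Together, the three lemmas give the dual of $\Y(D)$, which is \cite[Theorem~5]{pp}.

\begin{theorem}\label{thm:raw}
The map $w\mapsto\langle\cdot,w\rangle$ is a bijection of $\U(M\times\tilde M)$ onto the dual of $\Y(D)$, and for every $p\in\P$,
\begin{equation}\label{eq:polar}
\sup\{\langle y,w\rangle\mid y\in\Y(D),\ p(\|y\|)\le1\}=p^\circ(\|w\|).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:holder}, each $\langle\cdot,w\rangle$ is continuous and ``$\le$'' holds in \eqref{eq:polar}. The map is injective by Lemma~\ref{lem:unique}. Every continuous linear functional is bounded by some $Cp(\|\cdot\|)$, so the map is onto by Lemma~\ref{lem:exist} and the density of $L^\infty(D)$. If the supremum in \eqref{eq:polar} is finite, we may take it as $C$ in Lemma~\ref{lem:exist}, and injectivity gives ``$\ge$''.
\end{proof}

\begin{remark}
When $\Omega$ is a single point, Theorem~\ref{thm:raw} gives the dual of the space of cadlag functions. Applied to functionals of $y_T$ alone, it shows that $\U$ is the dual of $\Y$. These two inputs of the proof in \cite{pp} are thus by-products here.
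\end{remark}

\section{Duals of spaces of adapted processes}\label{sec:adapted}

This section proves the main theorem. Fix a filtration $(\F_t)_{t\in[0,T]}$ that satisfies the usual conditions, set $\F_{0-}:=\F_0$, and let $\T$ be the set of $[0,T]$-valued stopping times. Let $y$ be a measurable process dominated by an integrable random variable. Its optional projection $\op y$ is the unique optional process with $\op y_\tau=E[y_\tau\mid\F_\tau]$ for all $\tau\in\T$. Its predictable projection $\pp y$ is the unique predictable process with $\pp y_\tau=E[y_\tau\mid\F_{\tau-}]$ for all predictable $\tau\in\T$.

We use the following standard facts; see \cite[Section~VI.2]{dm82} or \cite[Chapter~V]{hwy92}.
\begin{enumerate}
\item[(a)] If $y\in L^1(D)$, then $\op y$ is cadlag.
\item[(b)] Each $v\in L^1(M)$ has dual projections $v^o,v^p\in L^1(M)$, defined by
\[
E\int y\,dv^o=E\int\op y\,dv,\qquad E\int y\,dv^p=E\int\pp y\,dv
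\]
for bounded measurable $y$. One calls $v$ optional if $v=v^o$ and predictable if $v=v^p$. This happens exactly when the process $v([0,\cdot])$ is optional or predictable, respectively, and then $|v|$ has the same property.
\item[(c)] If $v$ is optional and $E\int|y|\,d|v|<\infty$, then $E\int\op y\,dv=E\int y\,dv$, with absolute convergence. The same holds for predictable $v$ and $\pp y$.
\end{enumerate}
If $v$ is predictable, then so is $v^d$, because the distribution function of $v-v^d$ is continuous and adapted.

Let $\pi$ denote the map $y\mapsto\op y$ on $\Y(D)$, and let
\[
\hat\M:=\{(u,\tilde u)\in\U(M\times\tilde M)\mid u\text{ is optional and }\tilde u\text{ is predictable}\}.
\]

\begin{lemma}\label{lem:perp}
We have $\langle\op y,w\rangle=\langle y,w\rangle$ for all $y\in\Y(D)$ and $w\in\hat\M$. Moreover, $\hat\M$ is the annihilator $(\ker\pi)^\perp$ of $\ker\pi$ in $\U(M\times\tilde M)$.
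\end{lemma}

\begin{proof}
Let $y\in\Y(D)$, and let $(\tau^\nu)$ announce a predictable $\tau\in\T$. Then $y_{\tau^\nu}\to y_{\tau-}$ in $L^1$ and $\F_{\tau^\nu}$ increases to $\F_{\tau-}$. By martingale convergence, $\op y_{\tau^\nu}=E[y_{\tau^\nu}\mid\F_{\tau^\nu}]$ tends to $E[y_{\tau-}\mid\F_{\tau-}]$ in $L^1$. Since $(\op y)_-$ is predictable, this means that
\begin{equation}\label{eq:left}
(\op y)_-=\pp{(y_-)}.
\end{equation}
The first claim now follows from (c) and \eqref{eq:holder}, and it implies $\hat\M\subseteq(\ker\pi)^\perp$.

Conversely, let $w=(u,\tilde u)\in(\ker\pi)^\perp$. For $y\in L^\infty(D)$ we have $y-\op y\in\ker\pi$, so \eqref{eq:left} and (b) give
\[
\langle y,w\rangle=\langle\op y,w\rangle=\langle y,(u^o,\tilde u^p)\rangle.
\]
By Lemma~\ref{lem:unique}, $\tilde u=(\tilde u^p)^d$ and $u-u^o=\tilde u^p-\tilde u$. The first equality shows that $\tilde u$ is predictable, and the second then gives $u=u^o$.
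\end{proof}

We can now prove \cite[Theorem~9]{pp}. For $p\in\P$ and $y$ in the range of $\pi$, define
\[
p_\D(y):=\inf\{p(\|z\|)\mid z\in\Y(D),\ \op z=y\}.
\]

\begin{theorem}\label{thm:main}
For a Fr\'echet space $\D$ of adapted cadlag processes, the following two conditions are equivalent:
\begin{enumerate}
\item $\pi$ maps $\Y(D)$ continuously onto $\D$;
\item $\pi\Y(D)\subseteq\D$, and $w\mapsto\langle\cdot,w\rangle$ is a bijection of $\hat\M$ onto the dual of $\D$.
\end{enumerate}
When they hold, the adjoint of $\pi$ is the inclusion of $\hat\M=(\ker\pi)^\perp$ in $\U(M\times\tilde M)$, the seminorms $p_\D$, $p\in\P$, generate the topology of $\D$, and their polars are
\[
p_\D^\circ(u,\tilde u)=p^\circ(\|u\|+\|\tilde u\|),\qquad (u,\tilde u)\in\hat\M.
\]
\end{theorem}

\begin{proof}
Let $\D_0$ be the range of $\pi$ with the seminorms $p_\D$, that is, the quotient space $\Y(D)/\ker\pi$. The kernel is closed because $E|\op y_t|\le E\|y\|$ for all $t$, so $\D_0$ is Fr\'echet. Composition with $\pi$ identifies the dual of $\D_0$ with the functionals on $\Y(D)$ that are continuous and vanish on $\ker\pi$. By Theorem~\ref{thm:raw} and Lemma~\ref{lem:perp}, this dual is $\hat\M$, acting by $\langle\op z,w\rangle=\langle z,w\rangle$. In particular, the adjoint of $\pi$ is the inclusion. Since $\pi$ maps $\{p(\|\cdot\|)<1\}$ onto $\{p_\D<1\}$, formula \eqref{eq:polar} gives $p_\D^\circ(w)=p^\circ(\|w\|)$. Thus $\D_0$ satisfies both conditions and the final assertions. It remains to show that each condition forces $\D=\D_0$ as topological vector spaces.

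Under condition 1, the identity $\D_0\to\D$ is a continuous bijection of Fr\'echet spaces, hence an isomorphism by the open mapping theorem.

Under condition 2, $\D_0$ inherits a second metrizable locally convex topology from $\D$. By the Hahn--Banach theorem, its dual for this topology is again $\hat\M$. Weakly bounded sets in a locally convex space are bounded \cite[Theorem~3.18]{rud91}, so the two topologies have the same bounded sets. A linear map on a metrizable space that preserves boundedness is continuous \cite[Theorem~1.32]{rud91}, so they coincide. Therefore $\D_0$ is a complete, hence closed, subspace of $\D$. It is also dense, since the only element of $\hat\M$ that vanishes on $\D_0$ is zero.
\end{proof}

\section{Processes of class $(D)$}\label{sec:classD}

This section derives \cite[Theorem~17 and Corollary~18]{pp} from Theorem~\ref{thm:main}. The estimate \eqref{eq:choq} below is taken from that paper. The rest of the argument shortens, because the space $\D_0$ of the preceding proof is already known to be complete and to have the right dual.

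Let $\tilde\D$ be the space of adapted cadlag processes for which
\[
p_\T(y):=\sup_{\tau\in\T}p(y_\tau)
\]
is finite for all $p\in\P$, where $p:=\infty$ outside $L^1$. We topologize $\tilde\D$ by these seminorms and write $\D^\infty$ for its subspace of bounded processes.

\begin{theorem}\label{thm:choquet}
Suppose that, for all $p\in\P$, $\xi\in\Y$, $\tau\in\T$ and $\eta\in\U$,
\[
p(E[\xi\mid\F_\tau])\le p(\xi)\qquad\text{and}\qquad p^\circ(\eta)=\int_0^\infty p^\circ(\one_{\{|\eta|\ge s\}})\,ds.
\]
Then the closure $\D$ of $\D^\infty$ in $\tilde\D$ is a Fr\'echet space satisfying the conditions of Theorem~\ref{thm:main}, and $p_\T\le p_\D\le2p_\T$ on $\D$.
\end{theorem}

\begin{proof}
For $z\in\Y(D)$, we have $|\op z_\tau|\le E[\|z\|\mid\F_\tau]$, so $p_\T\le p_\D$ on $\D_0$. Now let $y\in\D^\infty$ and $w=(u,\tilde u)\in\hat\M$ with $p^\circ(\|w\|)\le1$. For $s>0$, put
\[
\sigma_s:=\inf\{t\mid |u|([0,t])\ge s\}\wedge T,\qquad \tilde\sigma_s:=\inf\{t\mid|\tilde u|([0,t])\ge s\}\wedge T.
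\]
By (b), these are stopping times and $\tilde\sigma_s$ is predictable. Announcing $\tilde\sigma_s$ and using property 1 gives $p(y_{\tilde\sigma_s-})\le p_\T(y)$. By a change of variables and \eqref{eq:holder},
\begin{equation}\label{eq:choq}
\begin{split}
\langle y,w\rangle&\le\int_0^\infty E\big[|y_{\sigma_s}|\one_{\{\|u\|\ge s\}}+|y_{\tilde\sigma_s-}|\one_{\{\|\tilde u\|\ge s\}}\big]\,ds\\
&\le p_\T(y)\big[p^\circ(\|u\|)+p^\circ(\|\tilde u\|)\big]\le2p_\T(y).
\end{split}
\end{equation}
The supremum of the left side over $w$ is $p_\D(y)$, by Theorem~\ref{thm:main} for $\D_0$ and the Hahn--Banach theorem. So $p_\D\le2p_\T$ on $\D^\infty=\pi L^\infty(D)$, and by density on $\D_0$. Thus $\D_0$ is a complete, hence closed, subspace of $\tilde\D$ in which $\D^\infty$ is dense. In other words, $\D_0=\D$.
\end{proof}

Recall that $y$ is of class $(D)$ if the family $\{y_\tau\mid\tau\in\T\}$ is uniformly integrable.

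\begin{corollary}
With the norm $\sup_{\tau\in\T}E|y_\tau|$, the adapted cadlag processes of class $(D)$ form a Banach space, and the optional projection maps $L^1(D)$ continuously onto it. Its dual consists of the pairs $(u,\tilde u)$ with $u$ optional, $\tilde u\in\tilde M$ predictable and $\esssup(\|u\|+\|\tilde u\|)<\infty$. The last quantity is the polar of the equivalent norm $\inf\{E\|z\|\mid z\in L^1(D),\ \op z=y\}$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:choquet} applies to $\P=\{\|\cdot\|_{L^1}\}$, for which $p^\circ=\|\cdot\|_{L^\infty}$. Every element $\op z$ of $\D$ is of class $(D)$, since $|\op z_\tau|\le E[\|z\|\mid\F_\tau]$. Conversely, an adapted cadlag process of class $(D)$ is the $p_\T$-limit of its truncations, so it belongs to $\D$.
\end{proof}

\end{document}
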